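\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\ws}{\succcurlyeq}
\newcommand{\wi}{\preccurlyeq}

\begin{document}

\begin{center}
{\large\bf The Continuity Postulate for Convex and Monotone Preferences:\\[4pt]
A Simplification by Signs}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} Uyanik and Khan showed that seven continuity postulates coincide for a complete and transitive preference that is convex on an open or polyhedral set, or monotone on an order-bounded convex set. This note gives a short, self-contained proof of their theorem. One device serves under both hypotheses: thin a convergent sequence until finitely many linear forms have constant signs along it, and apply the Archimedean postulate once, in a direction read off from its first term. No relative interior, supporting hyperplane or vertex description of a polyhedron is needed. Their theorem on quasi-concave functions follows as a corollary.

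\medskip
\noindent{\it Journal of Economic Literature} Classification Numbers: C02, D01, D11

\noindent{\it 2020 Mathematics Subject} Classification Numbers: 26B05, 26B25, 91B08

\noindent{\it Running Title:} A Simplification by Signs

\begin{quote}\small
{\it This is even a convenient route for attaining various important facts about polyhedral convex cones, since the direct proof [\dots] is so elementary.}\footnote{On the decomposition of a vector according to its signs, as quoted by M\"uller-Regensburger (2016).} \hfill R.~T. Rockafellar (1969)
\end{quote}

\section{Introduction}

The postulates of Wold-Jureen (1953) and Herstein-Milnor (1953) test a preference along segments, whereas closedness of its sections tests it along every convergent sequence. The second test is in general more demanding, as Inoue (2010) shows with a function that goes back to Genocchi-Peano (1884). The central result of Uyanik-Khan (2022), hereafter UK, is that convexity or monotonicity removes the difference. On suitable subsets of $\R^n$, seven postulates are then equivalent, from the Archimedean property up to graph continuity. This is their Theorem 3, and its proof is the subject of this note.\footnote{Numbered references to UK follow the arXiv version dated January 16, 2022.}

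For convex preferences, UK climb from the Archimedean property to mixture-continuity, then to linear continuity, and then to continuity. The ascent draws on two of their other theorems, a proposition and five lemmas, and on relative interiors and supporting hyperplanes. Weak Wold-continuity and monotone preferences receive further arguments of their own.

The proof given here goes from the Archimedean property to continuity in one move. Suppose that a sequence $y_k\to0$ violates continuity. After passing to a subsequence, each coordinate, and each linear form that defines the choice set, has a constant sign along it. The first term $y_1$ then tells us which segment to test. The Archimedean property supplies one point $q$ on that segment, and a single identity or inequality relating $q$ to $y_k$ gives a contradiction. The only general facts used in the whole proof are the pigeonhole principle and the connectedness of $[0,1]$.

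Section 2 identifies the antecedents. Section 3 states the theorem and the two propositions that make up its proof, Section 4 derives two other theorems of UK from it, and Section 5 concludes. The Appendix contains the proofs and two examples.

\section{Mathematical Antecedents}

\subsection{From Lines to Neighborhoods: The Classical Route}

A reader versed in convex analysis can already shorten the argument of UK by quoting two theorems. The first is the Minkowski-Weyl theorem, by which a polyhedron is locally the convex hull of finitely many points. It gives openness of the strictly-better-than sets, in the manner of Gale-Klee-Rockafellar (1968). The second is the line segment principle for relative interiors, which gives closedness of the weakly-better-than sets, as it does in UK. These are Theorems 19.1 and 6.1 of Rockafellar (1970). That route leaves the geometric work to the two theorems and does not cover monotone preferences. The proof below uses neither theorem.

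For quasi-convex functions on all of $\R^n$, I recall the passage from continuity along lines to continuity from the work of Crouzeix; see his 2005 survey. For monotone functions it goes back to Young (1910) and Kruse-Deely (1969). Among the sequels to UK, Ghosh-Khan-Uyanik (2023a) add separate continuity and restricted solvability to the list for monotone preferences, on the interior of the choice set. Uyanik-Khan (2024) and Ghosh-Khan-Uyanik (2023b) take up separate convexity. I have not examined the proofs in these sequels, and their additional results are not at issue here.

\subsection{Rockafellar's Sign Vectors: A Suggested Direction}

Sign vectors, and the step of subtracting from one vector the largest multiple of another that reverses no sign, are taken from Rockafellar (1969); see Lemma 2 of M\"uller-Regensburger (2016). There the step is iterated to decompose a vector. Here it is performed once, on a minimal counterexample. Two further debts should be recorded. The identity in Step 2 of the proof of Proposition 1 is the one behind the line segment principle, and the comparison in Step 3 refines that of UK.

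What this note adds is the observation that, on a sequence of constant sign, the first term does three jobs. It replaces the vertices of the polyhedron, it replaces the relative interior point, and it selects the right order bound.

\section{The Theory}

\subsection{On the Postulates}

Let $\ws$ be a complete and transitive relation on a convex set $X\subseteq\R^n$, with asymmetric part $\succ$ and symmetric part $\sim$. Its sections at $z$ are $A_\ws(z)=\{x\in X\mid x\ws z\}$ and, likewise, $A_\wi(z)$, $A_\succ(z)$ and $A_\prec(z)$. The first two are called weak and the last two strict. Topological terms are relative to $X$, and $x\lambda y$ stands for $\lambda x+(1-\lambda)y$. The relation is {\it order dense} if $x\succ y$ implies $x\succ w\succ y$ for some $w$. It is
\begin{enumerate}\itemsep0pt
\item {\it graph continuous} if $\ws$ is closed and $\succ$ is open in $X\times X$;
\item {\it continuous} if its weak sections are closed and its strict sections are open;
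\item {\it linearly continuous} if, for every line $L$, the traces on $L\cap X$ of all weak sections are closed, and those of all strict sections are open, in $L\cap X$;
\item {\it mixture-continuous} if $\{\lambda\in[0,1]\mid x\lambda y\ws z\}$ and $\{\lambda\in[0,1]\mid x\lambda y\wi z\}$ are closed for all $x,y,z$;
\item {\it Archimedean} if, whenever $x\succ y$ and $z\in X$, there are $\lambda,\delta\in(0,1)$ with $x\lambda z\succ y$ and $x\succ y\delta z$;
\item {\it Wold-continuous} if it is order dense and, whenever $x\succ z\succ y$, every curve in $X$ from $x$ to $y$ contains a point indifferent to $z$, a curve being the image of a continuous injection of $[0,1]$;
\item {\it weakly Wold-continuous} if it is order dense and, whenever $x\succ z\succ y$, the segment from $x$ to $y$ contains a point indifferent to $z$.\footnote{UK speak of the straight line joining $x$ to $y$ and use the segment in their proofs. Example 2 shows that this reading is necessary.}
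\end{enumerate}
The relation is {\it convex} if every $A_\ws(z)$ is convex, and {\it weakly monotonic} if $x\geq y$, coordinate by coordinate, implies $x\ws y$. A {\it polyhedron} is an intersection of finitely many closed half-spaces, with $\R^n$ allowed. Three properties of the choice set are needed.

\smallskip
\noindent{\bf (B)} {\it Any two points of $X$ have an upper bound and a lower bound in $X$ for the order $\geq$.}

\noindent{\bf (C)} {\it $X$ is open in $\R^n$ or is a polyhedron.}

\noindent{\bf (C$^*$)} {\it $X$ is the intersection of an open subset of $\R^n$ and a polyhedron.}
\smallskip

\noindent Properties {\bf B} and {\bf C} are those of UK. Property {\bf C} implies {\bf C}$^*$, and working with the latter avoids a division into cases.

\subsection{On Their Equivalence}

\begin{theorem}[Uyanik-Khan]
Let $\ws$ be a complete and transitive relation on a convex set $X\subseteq\R^n$. Assume that either
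\begin{enumerate}\itemsep0pt
\item[\rm(i)] $\ws$ is convex and $X$ has property {\bf C}, or merely {\bf C}$^*$; or
\item[\rm(ii)] $\ws$ is weakly monotonic and $X$ has property {\bf B}.
\end{enumerate}
Then the seven postulates above are equivalent.
\end{theorem}

The hypotheses (i) and (ii) enter through one implication only.

\begin{proposition}
Under the hypotheses of Theorem 1, an Archimedean relation is continuous.
\end{proposition}

The remaining implications are standard. They are contained in Proposition 2 of UK, and are proved again in the Appendix.

\begin{proposition}
For a complete and transitive relation on a convex subset of $\R^n$:
\begin{enumerate}\itemsep0pt
\item[\rm(a)] graph continuity $\Rightarrow$ continuity $\Rightarrow$ linear continuity $\Rightarrow$ mixture-continuity;
\item[\rm(b)] mixture-continuity $\Rightarrow$ weak Wold-continuity, and continuity $\Rightarrow$ Wold-continuity $\Rightarrow$ weak Wold-continuity;
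\item[\rm(c)] weak Wold-continuity $\Rightarrow$ the Archimedean property;
\item[\rm(d)] continuity $\Rightarrow$ graph continuity.
\end{enumerate}
\end{proposition}

By Proposition 2, continuity implies each of the seven postulates, and each of them implies the Archimedean property. Proposition 1 closes the circle, and Theorem 1 follows.

\section{The Theory Applied}

Two results that UK prove in their own right, their Theorems 1 and 6, can be read off from Theorem 1. A function is {\it linearly continuous} if its restriction to every line is continuous. A relation is {\it strict-Archimedean} if the sets $\{\lambda\mid x\lambda y\succ z\}$ and $\{\lambda\mid x\lambda y\prec z\}$ are always open in $[0,1]$.

\begin{corollary}
On a convex set with property {\bf C}$^*$, a quasi-concave or quasi-convex real-valued function is continuous iff it is linearly continuous.
\end{corollary}

\begin{corollary}
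Let $\ws$ be convex, complete and transitive on a convex subset of any real vector space. Then the Archimedean, strict-Archimedean, mixture-continuity and weak Wold-continuity postulates are equivalent.
\end{corollary}

\section{Concluding Remarks}

Two remarks on the choice set are in order. First, UK suggest, without proof, that {\bf C} can be relaxed to a property {\bf C}$'$. This asks that the points of $X$ outside its relative interior lie in finitely many hyperplanes of its affine hull. Example 1 shows that Theorem 1(i) and Corollary 1 are false under {\bf C}$'$. However, the two sets with which UK motivate {\bf C}$'$, a planar open disc in $\R^3$ and a quarter of an open disc, have property {\bf C}$^*$ and so are covered here.

Second, the choice of bound matters in the monotone case. UK take a bound for the limit point and the reference point, and compare a mixture with a whole neighborhood of the limit. This can fail when the bound and the limit share a coordinate: the points $(1,-1/k)$ tend to $(1,0)$ but dominate no point of the segment from $(0,0)$ to $(1,0)$. Taking a bound for the limit and the {\it first term} of a sequence of constant sign removes the difficulty.

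\appendix
\section{Appendix}

\subsection{Proofs of the Results}

Let $\ell_1,\dots,\ell_n$ be the coordinate functions on $\R^n$. Under hypothesis (ii), put $m=n$. Under hypothesis (i), extend the list to linear forms $\ell_1,\dots,\ell_m$ such that
\[
X=O\cap\{v\mid \ell_j(v)\geq c_j\ \text{ for } n<j\leq m\},\qquad O\text{ open}.
\]
The {\it sign} of a vector $v$ is the list of the signs ($+$, $0$ or $-$) of $\ell_1(v),\dots,\ell_m(v)$. There are finitely many such lists, so every sequence has a subsequence of constant sign. Say that $h$ {\it conforms} to $d$ if each $\ell_j(h)$ is zero or has the sign of $\ell_j(d)$.

\begin{lemma}
Assume {\rm(i)}. If $x$ and $x+d$ lie in $X$, each $h_k$ conforms to $d$, and $h_k\to0$, then $x+h_k\in X$ for large $k$.
\end{lemma}

\begin{proof}
For large $k$, the point $x+h_k$ lies in $O$ and satisfies every constraint that is strict at $x$. If a constraint is tight, $\ell_j(x)=c_j$, then $\ell_j(d)\geq0$ and hence $\ell_j(h_k)\geq0$.
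\end{proof}

\begin{proof}[Proof of Proposition 1]
By completeness, it suffices to show that the strict sections are open. If one is not, then one of its points is a limit of points of $X$ outside it. The hypotheses are invariant under translation, so we may take that point to be $0$. We then have $z\in X$ and a sequence $y_k\to0$ in $X$ of constant sign such that either
\[
\text{(U)}\quad 0\succ z\ws y_k\ \text{ for all }k,
\qquad\text{or}\qquad
\text{(L)}\quad y_k\ws z\succ0\ \text{ for all }k.
\]
Under (i), every $A_\succ(w)$ is convex, because a mixture of two points is at least as good as the worse of them.

\medskip
\noindent{\it Step 1: under {\rm(i)}, {\rm(U)} is impossible.} Among the sequences as in (U), choose one for which $J=\{j\mid \ell_j(y_1)\neq0\}$ has the fewest elements. Since $y_1\neq0$, the set $J$ is non-empty. The Archimedean property gives $t\in(0,1)$ with $q=ty_1\succ z$. The numbers
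\[
\lambda_k=\min_{j\in J}\frac{\ell_j(y_k)}{\ell_j(q)}
\]
are positive and tend to $0$. For large $k$, define $w_k$ by
\[
y_k=\lambda_k q+(1-\lambda_k)w_k .
\]
Then $w_k\to0$. By the choice of $\lambda_k$, the vector $w_k$ conforms to $q$, and $\ell_j(w_k)=0$ for some $j\in J$. Lemma 1, with $x=0$ and $d=q$, puts $w_k$ in $X$ for large $k$. The convex set $A_\succ(z)$ contains $q$ but not $y_k$, so $z\ws w_k$. A subsequence of $(w_k)$ of constant sign therefore satisfies (U) with a smaller set $J$, a contradiction. Hence every strict upper section is open.

\medskip
\noindent{\it Step 2: under {\rm(i)}, {\rm(L)} is impossible.} The Archimedean property gives $t\in(0,1)$ with $q=ty_1\prec z$. Thus $y_k\succ q$ for all $k$. Put $p_k=y_1-\frac{1-t}{t}\,y_k$, so that
\[
q=tp_k+(1-t)y_k .
\]
Lemma 1, with $x=y_1$ and $d=-y_1$, puts $p_k$ in $X$ for large $k$. Since $p_k\to y_1\succ q$, Step 1 gives $p_k\succ q$ for large $k$. Convexity of $A_\succ(q)$ now yields $q\succ q$, which is absurd.

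\medskip
\noindent{\it Step 3: under {\rm(ii)}, both are impossible.} Suppose (L). Choose $a\in X$ with $a\geq0$ and $a\geq y_1$. The Archimedean property gives $t\in(0,1)$ with $q=ta\prec z$. In a coordinate where $y_1$ is positive, $q$ is positive and $y_k$ tends to $0$. In every other coordinate, $y_k$ is non-positive and $q$ is non-negative. Hence $y_k\leq q$ for large $k$, and so $y_k\wi q\prec z$, contrary to (L). For (U), take a lower bound of $0$ and $y_1$, and reverse both orders.
\end{proof}

\begin{proof}[Proof of Proposition 2]
(a) Each implication pulls closed and open sets back along a continuous map. The maps are, in turn, $x\mapsto(x,z)$ and $x\mapsto(z,x)$; the inclusion of $L\cap X$ in $X$; and $\lambda\mapsto x\lambda y$ into a line through $x$ and $y$.

(b) Let $x\succ y$, and let $\gamma:[0,1]\to X$ be a path from $x$ to $y$ under which weak sections have closed preimages. The preimages of $A_\ws(x)$ and $A_\wi(y)$ are non-empty and disjoint, so by connectedness they do not cover $[0,1]$. This gives order denseness. If $x\succ z\succ y$, the preimages of $A_\ws(z)$ and $A_\wi(z)$ are non-empty and cover $[0,1]$, so they meet. This gives a point of the path indifferent to $z$. Under mixture-continuity the argument applies to segments, and under continuity it applies to all curves. Finally, a segment with distinct endpoints is a curve.

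(c) Let $x\succ y$ and $z\in X$, and let $c$ be the midpoint of $x$ and $z$. If $c\succ y$, take $\lambda=1/2$. Otherwise choose $w$ with $x\succ w\succ y\ws c$. Some point of the segment from $x$ to $c$ is indifferent to $w$. It is not $x$, so it equals $x\lambda z$ with $1/2\leq\lambda<1$, and it is strictly preferred to $y$. The same argument for the reversed relation gives $\delta$.

(d) If $x\succ y$, part (b) gives $w$ with $x\succ w\succ y$. Then $A_\succ(w)\times A_\prec(w)$ is an open neighborhood of $(x,y)$ contained in $\succ$. So $\succ$ and $\prec$ are open, and $\ws$, being the complement of $\prec$, is closed.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Only the ``if'' part needs proof. Changing sign if necessary, let $f$ be quasi-concave and linearly continuous. The relation it represents is complete, transitive, convex and linearly continuous, hence continuous by Theorem 1. So $\{f>\alpha\}$ and $\{f<\alpha\}$ are open when $\alpha\in f(X)$. Continuity on segments makes $f(X)$ an interval, so for any other $\alpha$ each of these sets is $\emptyset$ or $X$.
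\end{proof}

\begin{proof}[Proof of Corollary 2]
By completeness, the strict-Archimedean property is the same as mixture-continuity. The arguments above that lead from mixture-continuity to weak Wold-continuity, and from there to the Archimedean property, use no topology on $X$. Now let $\ws$ be Archimedean, and fix $x,y,z$. Their convex hull $T$ is an affine copy of a point, segment or triangle in $\R^2$. Theorem 1 applies to $\ws\cap\,(T\times T)$, and shows that $\{\lambda\mid x\lambda y\ws z\}$ and $\{\lambda\mid x\lambda y\wi z\}$ are closed.
\end{proof}

\subsection{Two Technical Examples}

The first example shows that {\bf C}$'$ cannot replace {\bf C}.

\begin{example}
Let $X=\{0\}\cup\{x\in\R^2\mid x_2>x_1^2\}$. This set is convex, and only $0$ lies outside its interior, so it has property {\bf C}$'$. Put $f(0)=0$ and $f(x)=-x_1^2/x_2$ elsewhere. Then $f\leq0$, and $\{f\geq-c\}=\{x\in X\mid x_1^2\leq cx_2\}$ is convex for $c\geq0$, so $f$ is quasi-concave. It is continuous away from $0$ and satisfies $f(tx)=tf(x)$ for $t\in[0,1]$, so it is linearly continuous. But $f(1/k,2/k^2)=-1/2$ for every $k$. Hence neither $f$ nor the relation it represents is continuous.
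\end{example}

The second shows that weak Wold-continuity must refer to the segment and not to the whole line.

\begin{example}
On $X=\R$, put $f(x)=x$ for $x<0$ and $f(x)=1-x$ for $x\geq0$. The relation represented by $f$ is convex and order dense, and the only line in $X$ meets every indifference class. Yet $A_\wi(1/2)=(-\infty,0)\cup[1/2,\infty)$ is not closed.
\end{example}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Crouzeix, J.-P. (2005): ``Continuity and differentiability of quasiconvex functions,'' in {\it Handbook of Generalized Convexity and Generalized Monotonicity}, Springer.
\item Gale, D., V. Klee and R. T. Rockafellar (1968): ``Convex functions on convex polytopes,'' {\it Proceedings of the American Mathematical Society}, 19, 867--873.
\item Genocchi, A. and G. Peano (1884): {\it Calcolo Differenziale e Principii di Calcolo Integrale}, Bocca.
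\item Ghosh, A., M. A. Khan and M. Uyanik (2023a): ``Continuity postulates and solvability axioms in economic theory and in mathematical psychology: a consolidation of the theory of individual choice,'' {\it Theory and Decision}, 94, 189--210.
\item Ghosh, A., M. A. Khan and M. Uyanik (2023b): ``On continuity of separately convex preferences and correspondences,'' arXiv:2310.00531.
\item Herstein, I. N. and J. Milnor (1953): ``An axiomatic approach to measurable utility,'' {\it Econometrica}, 21, 291--297.
\item Inoue, T. (2010): ``A utility representation theorem with weaker continuity condition,'' {\it Journal of Mathematical Economics}, 46, 122--127.
\item Kruse, R. L. and J. J. Deely (1969): ``Joint continuity of monotonic functions,'' {\it American Mathematical Monthly}, 76, 74--76.
\item M\"uller, S. and G. Regensburger (2016): ``Elementary vectors and conformal sums in polyhedral geometry and their relevance for metabolic pathway analysis,'' {\it Frontiers in Genetics}, 7; arXiv:1512.00267.
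\item Rockafellar, R. T. (1969): ``The elementary vectors of a subspace of $R^N$,'' in {\it Combinatorial Mathematics and its Applications}, University of North Carolina Press, 104--127.
\item Rockafellar, R. T. (1970): {\it Convex Analysis}, Princeton University Press.
\item Uyanik, M. and M. A. Khan (2022): ``The continuity postulate in economic theory: a deconstruction and an integration,'' {\it Journal of Mathematical Economics}, 101; arXiv:2108.11736.
\item Uyanik, M. and M. A. Khan (2024): ``On separate continuity and separate convexity: a synthetic treatment for functions and sets,'' {\it Bulletin of the Australian Mathematical Society}, 109, 541--551.
\item Wold, H. and L. Jureen (1953): {\it Demand Analysis}, Wiley.
\item Young, W. H. (1910): ``A note on monotone functions,'' {\it Quarterly Journal of Pure and Applied Mathematics}, 41, 79--87.
\end{list}

\end{document}
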